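\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Quest}[Thm]{Question}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newenvironment{enuma}{\begin{enumerate}[\rm(a)]\setlength{\itemsep}{4pt}}
{\end{enumerate}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\scrf}{\mathscr{F}}
\newcommand{\scrp}{\mathscr{P}}
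\newcommand{\scrv}{\mathscr{V}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[Conjugacy of maximal locally soluble subgroups]
{Conjugacy of maximal locally soluble subgroups in locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Baer (Problem 4.19 in the Kourovka Notebook) about
locally finite groups whose maximal locally soluble subgroups are all
conjugate. We show that such a group is locally soluble if its cardinality is
less than $2^{\aleph_0}$, but that every locally finite group embeds in a group
of this type. If the continuum hypothesis holds, then there are examples of
cardinality $2^{\aleph_0}$ that are not locally soluble. We also show that every
locally finite group embeds in one whose maximal $p$-subgroups are conjugate for
every prime $p$.
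\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we study locally finite groups in which any two maximal locally
soluble subgroups are conjugate. By Zorn's lemma, each locally soluble subgroup
of a group lies in a maximal one. So the condition says that there is one
locally soluble subgroup $U\le G$ that contains a conjugate of every other. When
$G$ is finite, such a subgroup $U$ contains a Sylow $p$-subgroup for each prime
$p$, and hence $G=U$ is soluble.

In 1973, Baer recorded this observation and asked what can be said about locally
finite groups with the same property \cite[Problem 4.19]{KN}. The problem is
listed as unsolved in the 2026 edition of \cite{KN}. The natural guess is that
these are just the locally soluble groups. The argument with orders is no longer
available, and a locally finite group can be the union of the conjugates of a
proper subgroup (see \cite{CSW}).

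Most earlier work on conjugacy in locally finite groups concerns maximal
$p$-subgroups or $\pi$-subgroups, and imposes either a chain condition on the
group or a hypothesis on all of its subgroups; see, e.g., \cite{As},
\cite{Ha}, and \cite{KW}. In Baer's problem, nothing is assumed about the
subgroups of $G$. Our first theorem says that nothing can be concluded about
them.

\begin{Th} \label{ThA}
Every locally finite group $K$ embeds in a locally finite group $G$ whose
maximal locally soluble subgroups are all conjugate. If $K$ is countable, then
$G$ can be chosen with $|G|\le\beth_{\omega_1}$, and with $|G|\le\aleph_1$ if the
continuum hypothesis holds.
\end{Th}

Thus there are groups in Baer's class that are not locally soluble, and even
ones that contain every finite group. Apart from its last clause, Theorem
\ref{ThA} uses no set theoretic hypothesis beyond ZFC.

Our second theorem says that the natural guess is correct for small groups, and
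in particular for countable groups. Its proof depends on the classification of
finite simple groups (CFSG).

\begin{Th} \label{ThB}
Let $G$ be a locally finite group whose maximal locally soluble subgroups are
all conjugate. If there are fewer than $2^{\aleph_0}$ of these subgroups, for
example if $|G|<2^{\aleph_0}$, then $G$ is locally soluble.
\end{Th}

Theorem \ref{ThB} is shown as Theorem \ref{t:small}. Under the continuum
hypothesis, the two theorems together show that $2^{\aleph_0}$ is exactly the
least cardinality of a locally finite group in Baer's class that is not locally
soluble. Baer also mentioned the weaker condition that the maximal locally
soluble subgroups be isomorphic. This is much easier to satisfy, even in
countable groups (Example \ref{ex:iso}).

The construction used for Theorem \ref{ThA} also applies to $p$-subgroups, and
to all primes at once.

\begin{Th} \label{ThC}
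Every locally finite group embeds in a locally finite group in which, for every
prime $p$, the maximal $p$-subgroups are all conjugate.
\end{Th}

Theorems \ref{ThA} and \ref{ThC} are both special cases of Theorem \ref{t:main},
whose proof does not use CFSG. Like the uncountable locally finite groups of
Macintyre and Shelah \cite{MS} and of Hickin \cite{Hi}, our groups are unions of
transfinite chains. It is easy to enlarge a locally finite group so that all of
its locally soluble subgroups become conjugate into a single one: a wreath
product does this. The difficulty is that each enlargement creates new locally
soluble subgroups, and these could go on growing along the whole chain. To
control them, we make each term of the chain act on a graph, in such a way that
a soluble subgroup meeting the preceding term in an infinite group must fix a
vertex.

Section \ref{s:background} contains definitions and a few elementary lemmas.
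Theorem \ref{ThB} is proved in Section \ref{s:small}, which is not needed later.
In Section \ref{s:covers}, we study certain coverings of graphs and prove the
fixed point property just mentioned. The groups are then constructed in Section
\ref{s:construction}.

\bigskip

\noindent\textbf{Notation:} We use the following conventions.
\begin{itemize}\setlength{\itemsep}{4pt}
\item Groups act on the left, and $G_x$ is the stabilizer of a point, vertex, or
edge $x$. (In Section \ref{s:chain}, ordinal subscripts index the terms of a
chain.)
\item A group is \emph{involved} in $G$ if it is isomorphic to a quotient of a
subgroup of $G$.
\item A finite group is \emph{$2$-closed} if it has a normal Sylow $2$-subgroup.
\item $D\wr C$ is the restricted regular wreath product, and $D$ is identified
with the coordinate subgroup indexed by $1\in C$. Thus the base group is the
restricted direct product of the subgroups $cDc^{-1}$ for $c\in C$.
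\end{itemize}

\section{Background on locally finite groups} \label{s:background}

We begin with two classes of groups that appear throughout the construction.
Recall that an extension of one locally finite group by another is locally
finite (see \cite[Section 1.A]{KW}), and that the same is true of a cartesian
power of a finite group.

\begin{Defi} \label{d:bounded}
Let $G$ be a locally finite group, and let $\pi$ be a set of primes.
\begin{enuma}
\item $G$ is an \emph{$\cals_\pi$-group} if its finite subgroups are all soluble
$\pi$-groups.
\item $G$ is \emph{bounded} if there is an upper bound for the derived lengths
of its finite soluble subgroups.
\end{enuma}
\end{Defi}

\begin{Lem} \label{l:bounded}
\begin{enuma}
\item The class of bounded groups contains all periodic abelian groups and all
cartesian powers of finite groups. It is closed under subgroups, extensions, and
restricted direct powers.
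\item A locally soluble subgroup of a bounded group is soluble.
\end{enuma}
\end{Lem}

\begin{proof} A finite soluble subgroup of a power of $P$ is a subdirect product
of finite soluble subgroups of $P$. Derived length is subadditive in extensions,
and a group has derived length at most $n$ if all of its finitely generated
subgroups do. The lemma follows from these remarks.
\end{proof}

We will make repeated use of Neumann's separation lemma.

\begin{Lem}[{\cite[Lemma 2.3]{Ne}}] \label{l:Neumann}
Let a group $A$ act on a set all of whose $A$-orbits are infinite. Then for any
two finite subsets $\Sigma$ and $\Sigma'$, there is $a\in A$ such that
$a\Sigma\cap\Sigma'=\varnothing$.
\end{Lem}

\subsection{A lemma on affine actions} \leavevmode

Point (b) in the next lemma is a relative version of the vanishing of
derivations in Holt's theorem that uncountable locally finite groups have one
end \cite{Ho}. We give a direct proof.

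\begin{Lem} \label{l:affine}
Let $H$ be a locally finite group, let $p$ be a prime, and let $M$ be a free
$\F_pH$-module. Let $M\rtimes H$ act on the set $M$ by $(m,h)\cdot m'=m+hm'$, and
let $X\le M\rtimes H$ be a subgroup.
\begin{enuma}
\item If $X$ fixes two distinct points of $M$, then $X$ is finite.
\item If $m\in M$ is such that $X_m$ is infinite and $X_m\ne X$, then $X\cap M$
is infinite.
\end{enuma}
\end{Lem}

\begin{proof} Fix an $\F_p$-basis for $M$ that is permuted freely by $H$. A
nonzero element of $M$ has finite support in this basis, and hence has finite
stabilizer in $H$. Also, the stabilizer in $M\rtimes H$ of any point maps
injectively to $H$.

\step{(a)} The image of $X$ in $H$ is isomorphic to $X$, and fixes the
difference of the two points.

\step{(b)} The nonzero elements of $M$ have infinite orbits under conjugation by
$X_m$, so it suffices to show that $X\cap M\ne0$. Assume otherwise. Then $X$
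embeds in $H$, and we regard $M$ as a free $\F_pX$-module. The map
$d(x)=x\cdot m-m$ is a derivation from $X$ to $M$ that vanishes on $X_m$. Fix
$x\in X\sminus X_m$, and let $n\ge1$ be the size of the support of $d(x)$. Choose
a finite subgroup $A\le X_m$ with $|A|>n$, and set $F=\gen{A,x}$.

Since $F$ is finite and $M$ is free over $\F_pF$, we have $H^1(F;M)=0$. So there
is $v\in M$ such that $d(y)=(y-1)v$ for all $y\in F$, and $v$ is fixed by $A$.
Project $M$ onto the span of an $F$-orbit of basis elements that meets the
support of $d(x)$. This gives elements $\xi,v_0\in\F_pF$ such that
$0\ne\xi=(x-1)v_0$, $|\supp\xi|\le n$, and $av_0=v_0$ for all $a\in A$.

The elements of $\F_pF$ fixed under left multiplication by $A$ form a right ideal
of dimension $|F|/|A|$. Hence $\dim(\xi\F_pF)\le|F|/|A|$. On the other hand,
$\xi\F_pF$ has a basis consisting of right translates of $\xi$, and the supports
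of these translates must cover $F$. So $\dim(\xi\F_pF)\ge|F|/n$, which is
impossible since $|A|>n$.
\end{proof}

\section{Groups with few maximal locally soluble subgroups} \label{s:small}

In this section, we prove Theorem \ref{ThB}. We first reduce it to the case of
countable groups, and then to a statement about finite simple groups.

\subsection{Reduction to finite subgroups} \leavevmode

The following lemma is proved by a Cantor--Bendixson argument. Counting
arguments of this type are familiar in the Sylow theory of locally finite groups
(cf.\ \cite{As}).

\begin{Lem} \label{l:rank}
Let $G$ be a locally finite group with fewer than $2^{\aleph_0}$ maximal locally
soluble subgroups. Then one can assign to each finite soluble subgroup $F\le G$ a
locally soluble subgroup $F^*\le G$, in such a way that each locally soluble
subgroup $V\le G$ is contained in $F^*$ for some finite subgroup $F\le V$.
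\end{Lem}

\begin{proof} We first claim that each countable subgroup $H\le G$ has only
countably many maximal locally soluble subgroups. No two of them lie in a common
locally soluble subgroup of $G$, so there are fewer than $2^{\aleph_0}$ of them.
The locally soluble subgroups of $H$ form a closed subset of $\{0,1\}^H$. Such a
subgroup $V$ is maximal exactly when for each $h\in H$, either $h\in V$ or
$\gen{F,h}$ is insoluble for some finite $F\le V$, and this is an open condition
for each $h$. So the maximal ones form a $G_\delta$ subset. Since an uncountable
Polish space has cardinality $2^{\aleph_0}$, this proves the claim.

Let $\scrf_0$ be the set of finite soluble subgroups of $G$. For each ordinal
$\alpha$, let $\scrf_{\alpha+1}$ be the set of all $F\in\scrf_\alpha$ such that
the group
\[ F^{(\alpha)}=\gen{F'\in\scrf_\alpha \mid F'\ge F} \]
is not locally soluble. At limit ordinals, take intersections. This decreasing
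sequence becomes constant, with final value $\scrf_\infty$.

Assume $\scrf_\infty\ne\varnothing$. Each $F\in\scrf_\infty$ is contained in
finitely many members of $\scrf_\infty$ that together generate an insoluble
group. So there is a countable nonempty subset $\scrf\subseteq\scrf_\infty$ with
the same property. Let $M_1,M_2,\dots$ be a list of the maximal locally soluble
subgroups of the countable group generated by $\scrf$. We can then choose
$F_0\le F_1\le F_2\le\cdots$ in $\scrf$ such that $F_i\nleq M_i$ for each
$i\ge1$. The union of the $F_i$ is locally soluble and lies in none of the $M_i$,
a contradiction.

Thus $\scrf_\infty=\varnothing$, and for each $F\in\scrf_0$, there is a unique
ordinal $\alpha(F)$ with $F\in\scrf_{\alpha(F)}\sminus\scrf_{\alpha(F)+1}$. Set
$F^*=F^{(\alpha(F))}$: a locally soluble group. If $V\le G$ is locally soluble,
choose a finite subgroup $F\le V$ for which $\alpha(F)$ is minimal. Then every
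finite subgroup of $V$ that contains $F$ lies in $\scrf_{\alpha(F)}$, and so
$V\le F^*$.
\end{proof}

The next lemma uses the standard device of taking the union of a chain of Sylow
subgroups of finite subgroups (see, e.g., \cite[Section 6]{BLO}).

\begin{Lem} \label{l:index}
Let $G$ be a countable locally finite group, and assume that $U\le G$ contains a
conjugate of every locally soluble subgroup of $G$. Then for each $n\ge1$, every
finite subgroup of $G$ lies in a finite subgroup $Y$ such that $|Y:Y\cap U|$ is
prime to $n$.
\end{Lem}

\begin{proof} Write $G$ as the union of finite subgroups $Y_1\le Y_2\le\cdots$.
Fix a prime $p$, and choose Sylow $p$-subgroups $P_i\le Y_i$ such that
$P_i\le P_{i+1}$ for each $i$. Their union $P$ is locally soluble, so
$gPg^{-1}\le U$ for some $g\in G$. Whenever $i$ is so large that $g\in Y_i$, the
subgroup $gP_ig^{-1}\le Y_i\cap U$ is Sylow in $Y_i$, and hence
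$p\nmid|Y_i:Y_i\cap U|$. Now apply this to each prime dividing $n$.
\end{proof}

\subsection{Soluble subgroups of finite simple groups} \leavevmode

We need two deep results. The first is a consequence of the classification of
Hall subgroups of finite simple groups, and is where CFSG enters.

\begin{Thm} \label{t:Hall}
There is an integer $r$ such that every nonabelian finite simple group with a
Hall $\{2,3\}$-subgroup either has order at most $r$, or is of Lie type and of
rank at most $r$.
\end{Thm}

\begin{proof} Only the alternating and classical groups need to be considered.
By \cite[Lemma 2.3]{RV}, the symmetric and alternating groups of degree greater
than $8$ have no Hall $\{2,3\}$-subgroup. For classical groups in characteristic
at least $5$, the Hall $\{2,3\}$-subgroups are listed in
\cite[Lemmas 4.3, 4.4, and 6.7]{RV}. Apart from some cases of small dimension,
their existence requires that of a Hall $\{2,3\}$-subgroup in a symmetric group
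whose degree tends to infinity with the rank. For characteristics $2$ and $3$,
see \cite{Re}. These results are collected in \cite[Section 8]{VR}.
\end{proof}

\begin{Thm}[{\cite[Theorem 0.2]{LP}}] \label{t:LP}
For each $d\ge1$, there is an integer $J(d)$ with the following property. If $X$
is a finite subgroup of $\GL_d(k)$ for a field $k$ of characteristic $\ell>0$,
then each nonabelian composition factor of $X$ either has order at most $J(d)$,
or is of Lie type in characteristic $\ell$.
\end{Thm}

\begin{Lem} \label{l:2closed}
There is an integer $c$ with the following property. Let $S$ and $T$ be
nonabelian finite simple groups such that $S$ is involved in $T$ and $|S|>c$.
Then each soluble subgroup $B\le T$ of index prime to $6|S|$ is $2$-closed.
\end{Lem}

\begin{proof} Let $r$ be as in Theorem \ref{t:Hall}. Choose $d$ such that each
simple group of Lie type of rank at most $r$ in characteristic $\ell$ embeds in
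$\GL_d(\overline{\F}_\ell)$ (use the adjoint representation). Let $c$ be larger
than $r$, than $J(d)$, and than the orders of all groups of Lie type of rank at
most $r$ over $\F_2$ or $\F_3$.

Since $B$ is soluble, it has a Hall $\{2,3\}$-subgroup, and this is also a Hall
subgroup of $T$. So $T$ is of Lie type and of rank at most $r$, over a field with
more than three elements. Let $\ell$ be its characteristic. By Theorem
\ref{t:LP}, $S$ is of Lie type in characteristic $\ell$, and in particular $\ell$
divides $|S|$. Hence $B$ contains a Sylow $\ell$-subgroup $Q$ of $T$.

We use the split $BN$-pair of $T$ with Borel subgroup $N_T(Q)$, and let
$X_\alpha$ denote its root subgroups (see \cite[Chapter 2]{GLS}). For each simple
root $\alpha$, the group $\gen{X_\alpha,X_{-\alpha}}$ is of Lie rank one over a
field with more than three elements, and hence is insoluble. Assume
$B\nleq N_T(Q)$. By the Bruhat decomposition and since $Q\le B$, there is then
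an element $n\in B$ that represents an element $w\ne1$ of the Weyl group. Choose a
simple root $\alpha$ such that $w^{-1}\alpha<0$. Then
$X_{-\alpha}\le nQn^{-1}\le B$ and $X_\alpha\le Q\le B$, which is impossible
since $B$ is soluble.

Thus $B\le N_T(Q)$, and so $N_T(Q)$ has odd index in $T$. This index is divisible
by $1+|X_\alpha|$, the index of $N_T(Q)$ in a minimal parabolic subgroup. So
$\ell=2$, and $Q$ is a normal Sylow $2$-subgroup of $B$.
\end{proof}

We are now ready to prove Theorem \ref{ThB}.

\begin{Thm} \label{t:small}
Let $G$ be a locally finite group whose maximal locally soluble subgroups are
all conjugate, and are fewer than $2^{\aleph_0}$ in number. Then $G$ is locally
soluble.
\end{Thm}

\begin{proof} Assume otherwise, and fix a maximal locally soluble subgroup $U$.
For each finite soluble $F\le G$, let $F^*$ be as in Lemma \ref{l:rank}, and
choose $g_F\in G$ such that $F^*\le g_FUg_F^{-1}$. There is a countable subgroup
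$G_*\le G$ that contains an insoluble finite subgroup, and contains $g_F$ for
each finite soluble $F\le G_*$. By Lemma \ref{l:rank}, every locally soluble
subgroup of $G_*$ is conjugate in $G_*$ to a subgroup of $U\cap G_*$. So upon
replacing $G$ and $U$ by $G_*$ and $U\cap G_*$, we can assume that $G$ is
countable.

Let $\mathscr{T}\ne\varnothing$ be the class of nonabelian simple groups involved
in finite subgroups of $G$. We claim that
\begin{equation} \label{e:claim}
\parbox{125mm}{each $S\in\mathscr{T}$ is involved in some $T\in\mathscr{T}$ that
has a soluble subgroup $B$ of index prime to $6|S|$ which is not $2$-closed.}
\end{equation}
In this situation $|T|>|S|$, since otherwise $B=T$. So \eqref{e:claim} implies
that $\mathscr{T}$ has members of arbitrarily large order, and then it
contradicts Lemma \ref{l:2closed}.

It remains to prove \eqref{e:claim}. Choose a finite subgroup $K\le G$ of least
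possible order that has a quotient $K/K_0\cong S$. No proper subgroup of $K$ maps
onto $K/K_0$. Hence $K_0$ lies in the Frattini subgroup of $K$ and is nilpotent,
and each proper normal subgroup of $K$ lies in $K_0$. By the odd order theorem
and the Baer--Suzuki theorem \cite[Theorem 3.8.2]{G}, $K/K_0$ has two involutions
that do not generate a $2$-group. They generate a dihedral group $\Delta/K_0$
that is not $2$-closed. Since $\Delta$ is soluble, there is $g\in G$ such that
$\Delta\le gUg^{-1}$.

By Lemma \ref{l:index}, there is a finite subgroup $Y\ge\gen{K,g}$ such that
$Y\cap U$ has index prime to $6|S|$. Then $B_0=Y\cap gUg^{-1}$ is soluble, has
the same index, and contains $\Delta$. Choose a composition series
$Y=Y_0>Y_1>\cdots>Y_k=1$, let $i$ be the largest index such that $K\le Y_i$, and
set $T=Y_i/Y_{i+1}$. Then $K\cap Y_{i+1}\le K_0$, so $S$ is involved in $T$. Let
$B$ be the image of $B_0\cap Y_i$ in $T$. Since $Y_i$ is subnormal in $Y$, the
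index $|T:B|$ divides $|Y:B_0|$. Finally, $\Delta/K_0$ is involved in $B$, so $B$
is not $2$-closed.
\end{proof}

\section{Locally finite coverings of group actions on graphs} \label{s:covers}

All of our graphs are bipartite, with vertices coloured black and white, and
group actions are assumed to preserve colours. Each edge $e$ has a black end
$e^-$ and a white end $e^+$. Multiple edges are allowed, and two edges with the
same ends form a cycle of length $2$.

\begin{Defi} \label{d:admissible}
An \emph{admissible pair} $(G,\Gamma)$ consists of a connected graph $\Gamma$
with a black base vertex $o$, together with a locally finite group $G$ acting on
$\Gamma$, such that $G_e\cap G_{e'}$ is finite whenever $e\ne e'$ are edges with
the same white end. For each subgroup $A\le G$, we let $\Gamma(A)$ be the
subgraph consisting of those vertices and edges whose $A$-orbits are finite.
\end{Defi}

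\begin{Lem} \label{l:stars}
Let $(G,\Gamma)$ be an admissible pair, and let $A\le G$ be infinite. Then each
white vertex lies on at most one edge of $\Gamma(A)$. Hence $\Gamma(A)$ has no
cycles, and each of its components has at most one black vertex.
\end{Lem}

\begin{proof} Any two edges of $\Gamma(A)$ are fixed by a subgroup of finite
index in $A$, and this subgroup is infinite.
\end{proof}

\subsection{The construction} \leavevmode

The covering defined below is the quotient of the universal covering tree of
$\Gamma$ by the verbal subgroup of $\pi_1(\Gamma)$ defined by the laws of a fixed
finite simple group. Such quotients are familiar from Bass--Serre theory
\cite{Se} and from the Magnus embedding. We need the following explicit model.

Throughout this section, $S$ denotes the alternating group of degree $9$. Fix an
admissible pair $(G,\Gamma)$, and let $\Omega$ be the set of all maps from the
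edges of $\Gamma$ to $S$. We say that $\omega\in\Omega$ is \emph{trivial} on a
set of edges if it takes the value $1$ on each of them. Let $\Phi$ be the group,
under pointwise multiplication, of all functions $\varphi\colon\Omega\to S$ that
depend on only finitely many edges. We write $\supp\varphi$ for the set of edges
on which $\varphi$ does depend. The group $G$ acts on $\Omega$ and on $\Phi$ by
\[ (g\omega)(e)=\omega(g^{-1}e) \qquad\text{and}\qquad
(g\varphi)(\omega)=\varphi(g^{-1}\omega), \]
and $\supp(g\varphi)=g\supp\varphi$.

If $\gamma$ is a path that traverses the edges $e_1,\dots,e_n$ in that order,
define $h_\gamma\in\Phi$ by
\[ h_\gamma(\omega)=\omega(e_1)^{\epsilon_1}\cdots\omega(e_n)^{\epsilon_n}, \]
where $\epsilon_i=1$ if $e_i$ is traversed from black to white and
$\epsilon_i=-1$ otherwise. Then $h_{\gamma\delta}=h_\gamma h_\delta$ for
composable paths, and $gh_\gamma=h_{g\gamma}$ for $g\in G$. For $s\in S$, we set
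$\omega^s(e)=s^{-1}\omega(e)s$, so that
\begin{equation} \label{e:conj}
h_\gamma(\omega^s)=s^{-1}h_\gamma(\omega)s .
\end{equation}

\begin{Lem} \label{l:gauge}
Let $Z$ be a set of edges containing no cycle, and let $\gamma$ be a path from
$v$ to $v'$. Assume that $h_\gamma(\omega)=1$ whenever $\omega$ is trivial on
$Z$. Then there is a path $\delta$ from $v$ to $v'$, all of whose edges lie in
$Z$, such that $h_\gamma=h_\delta$. In particular, $h_\gamma=1$ if $v=v'$.
\end{Lem}

\begin{proof} For $\omega\in\Omega$ and a map $\lambda$ from the vertices of
$\Gamma$ to $S$, set $\omega^\lambda(e)=\lambda(e^-)^{-1}\omega(e)\lambda(e^+)$.
Then $h_\delta(\omega^\lambda)=\lambda(v)^{-1}h_\delta(\omega)\lambda(v')$ for
every path $\delta$ from $v$ to $v'$.

Regard $Z$ as a forest that contains all vertices of $\Gamma$. Given $\omega$, we
can choose $\lambda$ so that $\omega^\lambda$ is trivial on $Z$, and we can
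prescribe $\lambda$ arbitrarily at one vertex in each component of $Z$. If we
take $\lambda(v)=1$, then $h_\gamma(\omega)=\lambda(v')^{-1}$ by assumption. So
$\lambda(v')$ cannot be prescribed as well, and $v'$ lies in the same component
as $v$. If $\delta$ is a path in $Z$ from $v$ to $v'$, then
$h_\delta(\omega^\lambda)=1$, and so
$h_\delta(\omega)=\lambda(v')^{-1}=h_\gamma(\omega)$.
\end{proof}

\begin{Defi} \label{d:cover}
The \emph{covering} of an admissible pair $(G,\Gamma)$ is the pair
$(\til G,\til\Gamma)$ defined as follows.
\begin{enuma}
\item The vertices of $\til\Gamma$ are the pairs $(h_\gamma,v)$, where $\gamma$
is a path from $o$ to $v$. Its edges are the pairs $(h_\gamma,e)$, where $\gamma$
is a path from $o$ to $e^-$, and this edge joins $(h_\gamma,e^-)$ to
$(h_\gamma h_e,e^+)$. The base vertex is $\tilde o=(1,o)$.
\item $\til G\le\Phi\rtimes G$ is the subgroup of all pairs $(h_\gamma,g)$, where
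$\gamma$ is a path from $o$ to $go$. It acts on $\til\Gamma$ by
$(f,g)(\varphi,v)=(f\cdot g\varphi,gv)$, and by the same formula on edges.
\end{enuma}
\end{Defi}

The projection $\til\Gamma\to\Gamma$ is a covering of connected graphs, and is
equivariant with respect to the surjection $\til G\to G$. The stabilizer of
$\tilde o$ is $\{(1,g)\mid g\in G_o\}$, and we identify it with $G_o$.

\begin{Prop} \label{p:cover}
Let $(G,\Gamma)$ be an admissible pair, and let $B$ be the kernel of the
projection $\til G\to G$.
\begin{enuma}
\item The group $B$ is bounded, and $(\til G,\til\Gamma)$ is an admissible pair.
The projections induce bijections between the orbits of vertices and of edges,
and isomorphisms between the corresponding stabilizers.
\item The graph $\til\Gamma$ has no cycles of length at most $6$.
\item For each infinite subgroup $A\le\til G$, the graph $\til\Gamma(A)$ is
connected or empty.
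\item If $X\le\til G$ is locally soluble and $X\cap G_o$ is infinite, then
$X\cap B=1$.
\end{enuma}
\end{Prop}

\begin{proof} \textbf{(a)} Since $B\le\Phi\le S^\Omega$, it is locally finite
and bounded, and so $\til G$ is locally finite. If $(h_\gamma,v)$ and
$(h_\delta,v')$ are vertices and $gv=v'$, then $(h_\delta h_{g\gamma}^{-1},g)$
lies in $\til G$, and is the only element over $g$ that sends the first vertex to
the second. The same holds for edges. This proves the last statement, and
admissibility follows.

\step{(b)} A cycle of length at most $6$ projects to a closed path $\gamma$
without backtracking such that $h_\gamma=1$. This gives a nonempty reduced word
of length at most $6$ that is a law in $S$. But a nonempty reduced word of length
$n$ is never a law in the symmetric group of degree $n+1$, and $S$ contains the
symmetric group of degree $7$.

\step{(c)} Let $(h_\gamma,v)$ and $(h_\delta,v')$ be vertices of
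$\til\Gamma(A)$. Let $A_0\le A$ be a subgroup of finite index that fixes both.
Its image $\bar A_0$ in $G$ is infinite by (a). The function
$\varphi=h_\gamma^{-1}h_\delta$ is defined by a path from $v$ to $v'$, and is
fixed by $\bar A_0$. So the finite set $\supp\varphi$ is $\bar A_0$-invariant,
and hence lies in $\Gamma(\bar A_0)$. Thus $\varphi(\omega)=1$ whenever $\omega$
is trivial on the edges of $\Gamma(\bar A_0)$.

By Lemmas \ref{l:stars} and \ref{l:gauge}, $\varphi=h_\varepsilon$ for some path
$\varepsilon$ in $\Gamma(\bar A_0)$ from $v$ to $v'$. The lift of $\varepsilon$
that starts at $(h_\gamma,v)$ ends at $(h_\delta,v')$, and is fixed by a subgroup
of finite index in $A_0$. So it lies in $\til\Gamma(A)$.

\step{(d)} Set $A=X\cap G_o$, and let $Y$ be the set of edges of $\Gamma(A)$.
Assume $1\ne(f,1)\in X\cap B$. By Lemmas \ref{l:stars} and \ref{l:gauge}, there
is $\omega_0\in\Omega$, trivial on $Y$, such that $s=f(\omega_0)\ne1$. Write
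$S=\{s_1,\dots,s_k\}$, and set $\Sigma=\supp f\sminus Y$. By Lemma
\ref{l:Neumann}, there are $a_1,\dots,a_k\in A$ such that the sets $a_i\Sigma$
are pairwise disjoint. They are also disjoint from $Y$.

Let $\omega\in\Omega$ agree with $a_i(\omega_0^{s_i})$ on $a_i\Sigma$ for each
$i$, and be trivial on all other edges. Then $(a_if)(\omega)=s_i^{-1}ss_i$ by
\eqref{e:conj}. The elements $(a_if,1)$ lie in $X\cap B$, and $S$ is generated
by the conjugates of $s$. So evaluation at $\omega$ maps $X\cap B$ onto $S$,
which is impossible since $X$ is locally soluble.
\end{proof}

\subsection{Fixed vertices} \leavevmode

After taking coverings twice, we get the fixed point property on which our
construction is based.

\begin{Prop} \label{p:fixed}
Assume that $(G,\Gamma)$ is itself the covering of an admissible pair. Let
$X\le\til G$ be a subgroup such that $X\cap G_o$ is infinite. Assume there is
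$Q\nsg X$ such that $[Q,Q]\le G_o$ and $Q\nleq G_o$. Then $X$ fixes exactly one
vertex of $\til\Gamma$, and this is a white vertex adjacent to $\tilde o$.
\end{Prop}

\begin{proof} Set $A=X\cap G_o$, and let $Y$ be the set of edges of $\Gamma(A)$.
By Lemma \ref{l:stars} and Proposition \ref{p:cover}(c), applied to $\Gamma$,
every edge in $Y$ has black end $o$.

\step{Step 1.} Fix $x=(f,g)\in Q$, and set $Z=Y\cup gY$. We first show that
$f(\omega)=1$ whenever $\omega$ is trivial on $Z$.

For each $a\in A$, the element $y=axa^{-1}=(af,aga^{-1})$ lies in $Q$. So
$xy\tilde o=yx\tilde o$, since $[Q,Q]$ fixes $\tilde o$. Upon comparing first
coordinates, we get
\begin{equation} \label{e:square}
f\cdot(gaf)=(af)\cdot(aga^{-1}f) \qquad\text{in $\Phi$.}
\end{equation}

Assume that $s=f(\omega_0)\ne1$ for some $\omega_0$ that is trivial on $Z$. Set
\[ \Lambda=\supp f\sminus Y \qquad\text{and}\qquad
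\Sigma=\supp f\sminus Z\subseteq\Lambda . \]
We can assume that $\omega_0$ is trivial outside $\Sigma$. The finite set
$\Theta=\Lambda\cup g^{-1}\Sigma$ is disjoint from $Y$, so by Lemma
\ref{l:Neumann}, there is $a\in A$ such that $a\Theta\cap\Theta=\varnothing$.
Since $\supp f\subseteq Y\cup\Lambda$ and $aY=Y$, we have
\begin{align*}
\supp f&\subseteq Y\cup\Lambda, &
\supp(aga^{-1}f)&\subseteq agY\cup aga^{-1}\Lambda, \\
\supp(af)&\subseteq Y\cup a\Lambda, &
\supp(gaf)&\subseteq gY\cup ga\Lambda .
\end{align*}
By the choice of $a$ and since $\Sigma\cap Z=\varnothing$, the two sets in the
first row are disjoint from $a\Sigma$, and the two in the second row are disjoint
from $\Sigma$.

Let $\omega_1$ be trivial outside $\Sigma$, and let $\omega_2$ be trivial outside
$a\Sigma$. When we evaluate \eqref{e:square} at their pointwise product, we get
\[ f(\omega_1)\cdot(gaf)(\omega_2)=(af)(\omega_2)\cdot(aga^{-1}f)(\omega_1). \]
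The special cases in which $\omega_1$ or $\omega_2$ is trivial everywhere show
that $(gaf)(\omega_2)=(af)(\omega_2)$ and $(aga^{-1}f)(\omega_1)=f(\omega_1)$. So
$f(\omega_1)$ commutes with $(af)(\omega_2)$. Now take $\omega_1=\omega_0$ and
$\omega_2=a(\omega_0^t)$ for $t\in S$. By \eqref{e:conj}, $s$ commutes with all
of its conjugates, which is impossible since $S$ is nonabelian and simple.

\step{Step 2.} We next show that $Q$ and $A$ fix a white vertex adjacent to
$\tilde o$.

With $x$ and $Z$ as in Step 1, each edge in $Z$ has black end $o$ or $go$. Since
$\Gamma$ has no cycles of length at most $4$, there are no cycles in $Z$. So by
Step 1 and Lemma \ref{l:gauge}, $f=h_\delta$ for some path $\delta$ in $Z$ from
$o$ to $go$. After removing backtracks, $\delta$ has length at most $2$. Hence
$x\tilde o=(h_\delta,go)$ has distance at most $2$ from $\tilde o$.

This holds for all $x\in Q$, so any two distinct vertices in the orbit $Q\tilde o$
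have a common neighbour. That neighbour is unique by Proposition
\ref{p:cover}(b). Given three distinct vertices in $Q\tilde o$, the common
neighbours of the three pairs cannot all be distinct, since there are no cycles
of length $6$. So two of them are equal, and then all three are equal by
uniqueness. Since $|Q\tilde o|\ge2$, it follows that there is a unique vertex $u$
adjacent to all members of $Q\tilde o$. Both $Q$ and $A$ leave $Q\tilde o$
invariant, and hence they fix $u$.

\step{Step 3.} It remains to show that $u$ is the only vertex fixed by $X$.

Let $e$ be the edge from $\tilde o$ to $u$. It is fixed by $A$, so all other
edges at $u$ have infinite $A$-orbits by Lemma \ref{l:stars}. The orbit $Qe$ is
$A$-invariant and has more than one element. Hence $Qe$ is infinite, and so is
$Q$.

Assume some edge $e'$ at $u$ lies in $\til\Gamma(Q)$. It is the only such edge by
Lemma \ref{l:stars}, and so it is fixed by $A$, since $A$ normalizes $Q$ and
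fixes $u$. But then $e'=e$, which is impossible since $Qe$ is infinite. Thus $u$
is an isolated vertex of $\til\Gamma(Q)$, and $\til\Gamma(Q)=\{u\}$ by
Proposition \ref{p:cover}(c). Since $Q\nsg X$, the group $X$ fixes $u$ and no
other vertex.
\end{proof}

\section{Groups with conjugate maximal locally soluble subgroups}
\label{s:construction}

\subsection{The inductive step} \leavevmode

The next proposition provides the successor steps in our chain. It makes a given
family of $\cals_\pi$-subgroups conjugate into a single one, while keeping
control of the subgroups that meet the original group in an infinite subgroup.

\begin{Prop} \label{p:step}
Let $D$ be a locally finite group, let $\pi$ be a nonempty set of primes, and let
$(V_j)_{j\in J}$ be a nonempty family of $\cals_\pi$-subgroups of $D$. Then there
are an admissible pair $(E,\Gamma)$ with $E_o=D$ and $|E|\le|D|+|J|+\aleph_0$, an
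elementary abelian $2$-group $C$, and a homomorphism $\psi\colon E\to D\wr C$
with kernel $N$, such that the following hold.
\begin{enuma}
\item The graph $\Gamma$ has no multiple edges. The group $E$ is transitive on
the white vertices, and their stabilizers are $\cals_\pi$-groups. There are edges
$e_j$ at $o$ (for $j\in J$) such that $E_{e_j}=V_j$, and such that each edge at
$o$ has the form $de_j$ for some $d\in D$ and $j\in J$.
\item The restriction $\psi|_D$ is the inclusion of $D$ in $D\wr C$, and $N$ is
bounded.
\item If $A\le D$ is infinite, then each vertex other than $o$ that is fixed by
$A$ is white and adjacent to $o$.
\end{enuma}
Furthermore, the following hold for each subgroup $X\le E$ such that $X\cap D$ is
infinite.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}\setlength{\itemsep}{4pt}
\item If $X$ is locally soluble, then $X\cap N$ is abelian.
\item Assume that there is $Q\nsg X$ such that $[Q,Q]\le D$ and $Q\nleq D$. Then
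$X$ fixes exactly one white vertex, and $X\cap N$ is infinite. In particular,
this is the case if $X$ is soluble and $X\nleq D$.
\end{enumerate}
\end{Prop}

\begin{proof} We first construct an admissible pair $(E_0,\Gamma_0)$, and then
take its covering twice.

Fix $p\in\pi$. Choose an elementary abelian $2$-group $C$ with
$|C|\le|J|+\aleph_0$ that contains distinct elements $c_j$ for $j\in J$. Set
$H=D\wr C$ and $L_j=c_jV_jc_j^{-1}$, and let $L\le H$ be generated by the $L_j$.
Thus $L$ is the restricted direct product of the $L_j$, and is an
$\cals_\pi$-group. Let $M$ be the free $\F_pH$-module with basis
$(m_j)_{j\in J}$, and set
\[ M_0=\bigoplus_{j\in J}\Ker\bigl(\F_pL\to\F_p[L/L_j]\bigr)\,m_j
\qquad\text{and}\qquad R=M_0\rtimes L\le M\rtimes H. \]
Then $R$ is an $\cals_\pi$-group.

Let $M\rtimes H$ act on $M$ as in Lemma \ref{l:affine}. For $g\in L$, we have
$(1-g)m_j\in M_0$ if and only if $g\in L_j$. Hence
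\[ R_{m_j}=\{((1-g)m_j,g)\mid g\in L_j\}=t_jV_jt_j^{-1},
\qquad\text{where $t_j=(m_j,c_j)$.} \]
The points $m_j$ lie in distinct $R$-orbits, since $R$ preserves the augmentation
of each coordinate in $M$.

Consider the graph whose black vertices are the left cosets of $D$ in
$M\rtimes H$, whose white vertices are the left cosets of $R$, and whose set of
edges is $\coprod_{j\in J}(M\rtimes H)/V_j$, where the edge $gV_j$ joins $gD$ to
$gt_j^{-1}R$. The rule $gV_j\mapsto gt_j^{-1}\cdot m_j$ defines an
$R$-equivariant injection from the set of edges at the vertex $R$ into $M$. So by
Lemma \ref{l:affine}(a), the stabilizers of two distinct edges at a white vertex
have finite intersection. Let $\Gamma_0$ be the component of this graph that
contains $o=D$, and let $E_0$ be the stabilizer of that component in
$M\rtimes H$. Then $(E_0,\Gamma_0)$ is an admissible pair. It satisfies (a),
except that it might have multiple edges.

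Let $(E_1,\Gamma_1)$ be the covering of $(E_0,\Gamma_0)$, and let $(E,\Gamma)$ be
the covering of $(E_1,\Gamma_1)$. We write $o$ for all three base vertices. Let
$\psi$ be the composite $E\to E_1\to E_0\to H$. The bound on $|E|$ is clear,
since the elements of a covering group are defined by finite paths.

\step{(a,b,c)} Point (a) follows from Proposition \ref{p:cover}(a,b). The group
$N$ has a normal series whose factors are the kernels of the two coverings and a
subgroup of $M$, so it is bounded. Point (c) follows from Lemma \ref{l:stars} and
Proposition \ref{p:cover}(c).

\step{(d)} By Proposition \ref{p:cover}(d), applied twice, $X$ maps injectively
to $E_0$. So $X\cap N$ embeds in $M$.

\step{(e)} By Proposition \ref{p:fixed}, $X$ fixes exactly one white vertex $u$,
and $u$ is adjacent to $o$. The edge from $o$ to $u$ is fixed by the infinite
group $X\cap D$, but not by $X$. By Proposition \ref{p:cover}(a), $X$ maps
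injectively into the stabilizer of a white vertex of $\Gamma_0$, compatibly with
the actions on the incident edges. After conjugating in $M\rtimes H$, we can
assume that this vertex is $R$, and so identify the edges at $u$ with points of
$M$. By Lemma \ref{l:affine}(b), the image of $X$ meets $M$ in an infinite
subgroup. Thus $X\cap N$ is infinite.

If $X$ is soluble and $X\nleq D$, then we can take for $Q$ the last term of its
derived series that is not contained in $D$.
\end{proof}

Point (e) does not apply directly to locally soluble subgroups that are not
soluble. To handle those, we use the following lemma, which moves certain
subgroups of $E$ back into $D$. When $A\le X$ are groups, we say that $A$ is
\emph{absorbing} in $X$ if it contains every abelian subgroup of $X$ that it
normalizes. Note that $A$ is then absorbing in each subgroup between $A$ and $X$.

\begin{Lem} \label{l:descent}
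In the situation of Proposition \ref{p:step}, let $E^0\le E$ be the inverse image
under $\psi$ of the base group of $D\wr C$. Let $\rho\colon E^0\to D$ be the
composite of $\psi$ with the projection onto the coordinate subgroup $D$, so that
$\rho$ is the identity on $D$. Let $X\le E$ be locally soluble, and assume that
some infinite subgroup $A\le X\cap D$ is absorbing in $X$. Then $X\le E^0$, and
$\rho|_X$ is injective.
\end{Lem}

\begin{proof} By Proposition \ref{p:step}(d), $X\cap N$ is an abelian normal
subgroup of $X$. So $X\cap N\le A\cap N=1$, and $\psi|_X$ is injective. Also,
each $y\in X$ that centralizes $A$ lies in $A$, since $\gen{y}$ is abelian and is
normalized by $A$.

If $x\in X\sminus E^0$, then $\psi(xAx^{-1})$ lies in a coordinate subgroup
different from $D$. So $xAx^{-1}$ centralizes $A$ and is not contained in it, a
contradiction. Thus $X\le E^0$. The kernel of $\rho|_X$ centralizes $A$, hence
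lies in $A$, and hence is trivial.
\end{proof}

\subsection{The transfinite chain} \label{s:chain} \leavevmode

We can now prove our main theorem. Theorem \ref{ThA} is the case where the only
member of $\Pi$ is the set of all primes, and Theorem \ref{ThC} is the case where
$\Pi$ consists of all sets containing just one prime.

\begin{Thm} \label{t:main}
Let $\Pi$ be a nonempty collection of pairwise disjoint nonempty sets of primes.
Then each locally finite group $K$ embeds in a locally finite group $G$ such that
for each $\pi\in\Pi$, the maximal $\cals_\pi$-subgroups of $G$ are all conjugate.
If $K$ is countable, then $G$ can be chosen with $|G|\le\beth_{\omega_1}$, and
with $|G|\le\aleph_1$ if the continuum hypothesis holds.
\end{Thm}

\begin{proof} Let $\kappa$ be the successor cardinal of $|K|+\aleph_0$. Thus
$\kappa$ is regular and uncountable, and $\kappa=\omega_1$ if $K$ is countable.
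Since $\Pi$ is countable, we can choose sets $\pi(\alpha)\in\Pi$ for
$\alpha<\kappa$ so that each member of $\Pi$ occurs for arbitrarily large
$\alpha$.

\step{Step 1: Construction of $G$.} We define increasing chains of locally finite
groups $G_\alpha$, and of $\cals_\pi$-subgroups $U^\pi_\alpha\le G_\alpha$ for
each $\pi\in\Pi$, indexed by the ordinals $\alpha\le\kappa$. Set $G_0=K$ and
$U_0^\pi=1$, and take unions at limit ordinals.

Assume $G_\alpha$ has been defined for some $\alpha<\kappa$, and set
$\pi=\pi(\alpha)$. Let $\scrv_\alpha$ be the set of all $\cals_\pi$-subgroups of
$G_\alpha$ that are not conjugate in $G_\alpha$ to subgroups of $U^\pi_\alpha$.
Apply Proposition \ref{p:step} with $D=G_\alpha$, and with the family consisting
of $V_0=U_\alpha^\pi$ together with the members of $\scrv_\alpha$. Set
$G_{\alpha+1}=E$, and write $\Gamma_\alpha$, $C_\alpha$, $\psi_\alpha$,
$N_\alpha$, and $\rho_\alpha$ for the other objects in that proposition and in
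Lemma \ref{l:descent}. Let $U^\pi_{\alpha+1}$ be the stabilizer of the white end
$u_0$ of the edge $e_0$, and set $U^{\pi'}_{\alpha+1}=U^{\pi'}_\alpha$ for
$\pi'\ne\pi$.

By Proposition \ref{p:step}(a), $U^\pi_{\alpha+1}\cap G_\alpha=U^\pi_\alpha$, and
each member of $\scrv_\alpha$ is conjugate in $G_{\alpha+1}$ to a subgroup of
$U^\pi_{\alpha+1}$. Set $G=G_\kappa$. Then for all $\pi\in\Pi$, we have
$U^\pi_\beta\cap G_\alpha=U^\pi_\alpha$ whenever $\alpha\le\beta\le\kappa$, and
\begin{equation} \label{e:short}
\parbox{125mm}{for each $\alpha<\kappa$, every $\cals_\pi$-subgroup of $G_\alpha$
is conjugate in $G$ to a subgroup of $U^\pi_\kappa$.}
\end{equation}
Since $|G_{\alpha+1}|\le2^{|G_\alpha|+\aleph_0}$ for each $\alpha$, we have
$|G|\le\beth_{\omega_1}$ if $K$ is countable.

If $K$ is countable and the continuum hypothesis holds, then we instead take for
$\scrv_\alpha$ a subset with at most one element of the set described above. Each
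$G_\alpha$ with $\alpha<\omega_1$ is then countable, and has at most $\aleph_1$
subgroups. So by the usual bookkeeping, we can arrange that each
$\cals_\pi$-subgroup of $G_\alpha$ is considered at some stage $\beta\ge\alpha$
with $\pi(\beta)=\pi$, and is put in $\scrv_\beta$ unless it is already conjugate
into $U^\pi_\beta$. Then \eqref{e:short} still holds, and $|G|\le\aleph_1$. The
rest of the proof applies to both versions of the construction.

\step{Step 2: A covering by bounded subgroups.} Let $\scrp_0$ be the set of
finite subgroups of $K$. Set
\[ \scrp_{\alpha+1}=\scrp_\alpha\cup
\bigl\{\psi_\alpha^{-1}(P\wr C_\alpha)\bigm|P\in\scrp_\alpha\bigr\}, \]
take unions at limit ordinals, and set $\scrp=\scrp_\kappa$. Note that
$\psi_\alpha^{-1}(P\wr C_\alpha)$ contains both $P$ and $N_\alpha$. By induction,
using Lemma \ref{l:bounded}(a) and Proposition \ref{p:step}(b), each
$\scrp_\alpha$ is a set of bounded subgroups of $G_\alpha$ that is directed under
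inclusion and whose union is $G_\alpha$. Also, $|\scrp_\alpha|<\kappa$ for
$\alpha<\kappa$. By Lemma \ref{l:bounded}(b),
\begin{equation} \label{e:tame}
\parbox{125mm}{a locally soluble subgroup of $G$ is soluble if it is generated by
a subgroup of a member of $\scrp$ together with finitely many other elements.}
\end{equation}

From now on, we fix $\pi\in\Pi$ and write $U_\alpha=U_\alpha^\pi$. We will show
that every $\cals_\pi$-subgroup of $G$ is conjugate to a subgroup of $U_\kappa$.
This implies that every maximal one is conjugate to $U_\kappa$.

\step{Step 3: Anchored subgroups.} For $g\in G_\beta$, we say that an
$\cals_\pi$-subgroup $A\le G_\beta$ is \emph{anchored at $g$ in $G_\beta$} if
\begin{enumerate}[\rm(i)]
\item each $\cals_\pi$-subgroup of $G_\beta$ that contains $A$ lies in
$gU_\beta g^{-1}$; and
\item $gU_\beta$ is the only coset in $G_\beta/U_\beta$ that is fixed by $A$.
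\end{enumerate}
Assume that $A$ is anchored at $g$ in $G_\beta$, and that some infinite subgroup
$A_1\le A$ lies in a member of $\scrp$. We claim that $A$ is anchored at $g$ in
$G_\gamma$ for all $\beta\le\gamma\le\kappa$.

Conditions (i) and (ii) pass to limit ordinals, since
$U_\gamma\cap G_\alpha=U_\alpha$ for $\alpha\le\gamma$. So by induction, it
suffices to prove the claim when $\gamma=\beta+1$.

Let $X\le G_{\beta+1}$ be an $\cals_\pi$-subgroup that contains $A$, and assume
there is an element $x\in X\sminus G_\beta$. For each $y\in X$, the group
$\gen{A_1,x,y}$ is soluble by \eqref{e:tame}. So it fixes exactly one white
vertex of $\Gamma_\beta$ by Proposition \ref{p:step}(e), and this must be the
unique white vertex fixed by $\gen{A_1,x}$. Thus
\begin{equation} \label{e:elliptic}
\parbox{125mm}{each $\cals_\pi$-subgroup of $G_{\beta+1}$ that contains $A$
either lies in $G_\beta$ or fixes a white vertex of $\Gamma_\beta$.}
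\end{equation}

Assume first that $\pi(\beta)\ne\pi$, so that $U_{\beta+1}=U_\beta$. Then $A$
fixes no white vertex, since the stabilizers of those are $\pi(\beta)$-groups. So
(i) holds in $G_{\beta+1}$ by \eqref{e:elliptic}. If $A$ fixes a coset
$hU_\beta$ with $h\in G_{\beta+1}$, then it fixes the black vertex $ho$. Hence
$h\in G_\beta$ by Proposition \ref{p:step}(c), and (ii) also holds.

Now assume that $\pi(\beta)=\pi$, so that the white vertices correspond to the
cosets of $U_{\beta+1}$. Let $u$ be a white vertex fixed by $A$. By Proposition
\ref{p:step}(a,c), $u$ is joined to $o$ by a unique edge $de_j$ with
$d\in G_\beta$, and $A$ fixes this edge. Thus $dV_jd^{-1}$ is an
$\cals_\pi$-subgroup of $G_\beta$ that contains $A$, and so it lies in
$gU_\beta g^{-1}$ by (i). No member of $\scrv_\beta$ is conjugate in $G_\beta$ to
a subgroup of $U_\beta$, so $j=0$. Then $dU_\beta=gU_\beta$ by (ii), and
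$u=gu_0$. This proves (ii) for $G_{\beta+1}$, and together with
\eqref{e:elliptic} it proves (i).

\step{Step 4: Subgroups that meet one of the kernels.} Let $W\le G$ be an
$\cals_\pi$-subgroup. Assume that for some $\beta<\kappa$, the group
$W\cap G_\beta$ is infinite and $W\cap N_\beta\ne1$. We show that $W$ is
conjugate to a subgroup of $U_\kappa$.

Set $A=W\cap G_{\beta+1}$, and let $X\le G_{\beta+1}$ be any $\cals_\pi$-subgroup
that contains $A$. By Proposition \ref{p:step}(d), $X\cap N_\beta$ is an abelian
normal subgroup of $X$. It is not contained in $G_\beta$, since it is nontrivial
and $N_\beta\cap G_\beta=1$. So by Proposition \ref{p:step}(e), $X$ fixes exactly
one white vertex of $\Gamma_\beta$, and $X\cap N_\beta$ is infinite.

This applies in particular to $X=A$. Hence $\pi(\beta)=\pi$, the group $A$ fixes
exactly one white vertex $gu_0$, and each $X$ as above fixes that same vertex. In
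other words, $A$ is anchored at $g$ in $G_{\beta+1}$. Since $A\cap N_\beta$ is
infinite and lies in a member of $\scrp$, Step 3 shows that $A$ is anchored at
$g$ in $G$. So $W\le gU_\kappa g^{-1}$.

\step{Step 5: The general case.} Let $W\le G$ be an arbitrary
$\cals_\pi$-subgroup. By \eqref{e:short}, we can assume that $W$ is not contained
in $G_\alpha$ for any $\alpha<\kappa$. Since $\kappa$ is regular, this implies
that $|W|\ge\kappa$. Since $\kappa$ is also uncountable, there is $\alpha<\kappa$
such that $A=W\cap G_\alpha$ is infinite. By Step 4, we will be done upon showing
that the assumption
\begin{equation} \label{e:avoid}
W\cap N_\beta=1 \qquad\text{for all $\alpha\le\beta<\kappa$}
\end{equation}
leads to a contradiction.

We first check that $A$ is absorbing in $W$. Let $Q\le W$ be an abelian subgroup
normalized by $A$, and assume $Q\nleq A$. Then there is $\beta\ge\alpha$ such
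that $Q\cap G_{\beta+1}\nleq G_\beta$. By Proposition \ref{p:step}(e), the
subgroup $(Q\cap G_{\beta+1})A$ meets $N_\beta$ nontrivially, contradicting
\eqref{e:avoid}.

Next, define a partial map $\theta$ from $G$ to $G_\alpha$ by transfinite
recursion. Let $\theta$ be the identity on $G_\alpha$. For
$x\in G_{\beta+1}\sminus G_\beta$ with $\beta\ge\alpha$, set
$\theta(x)=\theta(\rho_\beta(x))$ whenever the right hand side is defined. We
claim, for each $\alpha\le\gamma\le\kappa$, that
\begin{equation} \label{e:theta}
\parbox{125mm}{if $X\le G_\gamma$ is locally soluble, $A\le X$, and $A$ is
absorbing in $X$, then $\theta$ is defined on $X$ and $\theta|_X$ is an injective
homomorphism.}
\end{equation}
This is clear when $\gamma=\alpha$, and it passes to limit ordinals upon taking
unions. Assume it holds for $\gamma=\beta$, and let $X\le G_{\beta+1}$ be as in
\eqref{e:theta}. By Lemma \ref{l:descent}, $\rho_\beta$ maps $X$ isomorphically
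onto a subgroup of $G_\beta$, and is the identity on $A$. So $A$ is absorbing in
$\rho_\beta(X)$, and $\theta$ is an injective homomorphism on that subgroup.
Since $\rho_\beta$ is the identity on $G_\beta$, we have
$\theta|_X=\theta\circ\rho_\beta|_X$. This proves \eqref{e:theta}.

In particular, $\theta$ embeds $W$ in $G_\alpha$. Since $|W|\ge\kappa$, and
$G_\alpha$ is the union of the fewer than $\kappa$ members of $\scrp_\alpha$,
there is a countably infinite subgroup $A_1\le W$ such that $\theta(A_1)$ lies in
a member of $\scrp_\alpha$. By \eqref{e:tame}, the group
$\gen{A_1,x}\cong\gen{\theta(A_1),\theta(x)}$ is soluble for each $x\in W$.

Choose $\gamma$ with $\alpha\le\gamma<\kappa$ such that $A_1\le G_\gamma$, and
choose $x\in W\sminus G_\gamma$. Then $x\in G_{\beta+1}\sminus G_\beta$ for some
$\beta\ge\gamma$. The soluble group $\gen{A_1,x}$ lies in $G_{\beta+1}$ but not
in $G_\beta$, and its intersection with $G_\beta$ is infinite. So it meets
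$N_\beta$ nontrivially by Proposition \ref{p:step}(e). This contradicts
\eqref{e:avoid}, and finishes the proof.
\end{proof}

\subsection{An example and two questions} \leavevmode

The following example shows that Theorem \ref{ThB} fails if conjugacy is replaced
by isomorphism, as in the variant of Baer's problem.

\begin{Ex} \label{ex:iso}
Let $K$ be a locally finite group. Let $T$ be the restricted direct product of
countably infinitely many copies of each maximal locally soluble subgroup of $K$,
and set $G=K\times T$. Since $T$ is locally soluble, the maximal locally soluble
subgroups of $G$ are the groups $V\times T$, where $V$ is maximal locally soluble
in $K$. They are all isomorphic to $T$. If $K$ is finite and insoluble, then $G$
is countable and is not locally soluble.
\end{Ex}

Our results leave open two natural refinements of Theorem \ref{ThA}.

\begin{Quest}
Can one prove in ZFC that there is a locally finite group of cardinality
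$2^{\aleph_0}$ that is not locally soluble, and whose maximal locally soluble
subgroups are all conjugate?
\end{Quest}

\begin{Quest}
Is there an infinite simple locally finite group whose maximal locally soluble
subgroups are all conjugate?
\end{Quest}

\end{document}
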